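\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\scri}{\mathcal{J}}
\newcommand{\thb}{\underline{\theta}}
\newcommand{\Lb}{\underline{L}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Vacuum counterexamples to passive topological censorship\\ for all non-simply connected three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every closed three-manifold $N$, a globally hyperbolic asymptotically flat vacuum spacetime is constructed in which an entire Cauchy surface, diffeomorphic to $N$ minus a point, is visible from infinity. Any prescribed finite set of homotopy classes is realized by signals from one event to one outside observer. The exterior is a small perturbation of the Schwarzschild exterior and has complete past and future null infinities. This proves, without matter, the conjecture of Friedman, Schleich, and Witt that all topologies are passively observable.
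\end{abstract}

\maketitle

\section{Introduction}

Einstein's equation does not restrict the topology of an isolated system. Every closed three-manifold, with a point removed, carries asymptotically flat vacuum initial data \cite{Witt,IMP}. Which of these topologies could a distant observer see?

To make the question precise, let $(M,g_{ab})$ be globally hyperbolic with one asymptotically flat end and null infinities $\scri^\pm$. Call an event {\it visible} if it lies in $I^-(\scri^+)$. {\it Active topological censorship} asserts that all causal curves from $\scri^-$ to $\scri^+$ are homotopic. {\it Passive topological censorship} asserts that, for each event $p$, all causal curves from $p$ to $\scri^+$ are homotopic.

Friedman, Schleich, and Witt \cite{FSW} proved the active statement under the averaged null energy condition. They noted that the passive statement fails for the $\mathbb{R}P^3$ quotient of the Kruskal spacetime, but argued that $K(\pi,1)$ prime factors could never be seen. Burnett \cite{Burnett} refuted this by matching a dust-filled three-torus to a Schwarzschild exterior. He remarked that closed hyperbolic spaces can be treated similarly, and left the general case open. Friedman, Schleich, and Witt then conjectured, in the revised version of their paper, ``that all topologies are passively observable.''

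These examples, like the later ones in $2+1$ dimensions \cite{ABBHP}, rest on exact solutions with local symmetry. The general existence theorems \cite{Witt,IMP} say nothing about visibility. We know of no earlier proof of the conjecture, with or without matter, and of no vacuum example in which a $K(\pi,1)$ factor is seen. We prove the following.

\medskip
\noindent{\bf Theorem.} {\it Let $N$ be a closed connected three-manifold, orientable or not, and let $\alpha_1,\dots,\alpha_n\in\pi_1(N)$. There are smooth complete vacuum initial data on $\Sigma=N\setminus\{\text{point}\}$, equal to a Kerr slice outside a compact set $\Sigma_c$, whose maximal globally hyperbolic development $M$ has these properties.
\begin{enumerate}
\item[(i)] Every point of $\Sigma$ is visible. Moreover, one event $q$ in the domain of outer communications has all of $\Sigma_c$ in its past.
\item[(ii)] There are a point $p\in\Sigma$ and future-directed causal curves $\Gamma_0,\dots,\Gamma_n$ from $p$ to $q$ such that the loop $\Gamma_i\Gamma_0^{-1}$ represents $\alpha_i$.
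\item[(iii)] The domain of outer communications is that of an arbitrarily small perturbation of Schwarzschild data, and $\scri^+$ and $\scri^-$ are complete.
\end{enumerate}}

Thus passive censorship fails in vacuum for every $N$ that is not simply connected. Part (ii) is optimal, in that two events of a globally hyperbolic spacetime are joined by causal curves in only finitely many homotopy classes. (In the universal cover, the past of $q$ meets a Cauchy surface in a compact set, which contains finitely many lifts of $p$.) The signals in (i) and (ii) arrive at a portion of $\scri^+$ that is a smooth conformal boundary. Completeness in (iii) is meant in the sense of the Kerr stability theorem \cite{KS,Hintz}, which is used only for that part. We do not claim conformal smoothness for all retarded and advanced times.

Instead of starting from a cosmological model, we build the event horizon first. Its generators begin on a set onto which $\Sigma$ retracts, and $\Sigma$ is placed just to the past of the horizon. Only a thin slab of spacetime then has to be controlled. Several of the techniques are borrowed. Rapidly oscillating shear is used to imitate null dust \cite{HF}. Isotropic focusing, followed by gluing to Kerr, is the strategy of Li and Yu \cite{LiYu}, which builds on Ref.~\cite{Chr}. Black holes have been constructed from data along their horizons by Kehle and Unger \cite{KU}, using the characteristic gluing of Ref.~\cite{ACR}.

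We use the sign conventions of Ref.~\cite{Wald}. The unit round metric on $S^2$ is $\Omega$. A function is {\it temporal} if it has timelike gradient and {\it optical} if it has nonzero null gradient; in both cases it increases to the future.

\section{The counterexamples}

We first fix notation and state the results that we quote. On a null hypersurface with affine generator $L=\partial_s$, write the metric of the cuts $s=\text{const}$ as $\gamma=\Phi^2\hat\gamma$, where the area element of $\hat\gamma$ is independent of $s$. With a prime for $\partial_s$, the expansion is $\theta=2\Phi'/\Phi$ and the shear is $\sigma=\frac12\hat\gamma^{-1}\hat\gamma'$. Let $\Lb$ be the other future null normal of the cuts, with $g(L,\Lb)=-2$. Let $\thb$ be its expansion, and let $\zeta=\frac12 g(\nabla L,\Lb)$ be the torsion one-form. In vacuum \cite{Luk},
\begin{align}
\Phi''&=-W\Phi,\qquad W=\tfrac18\tr\big[(\hat\gamma^{-1}\hat\gamma')^2\big],\label{ray}\\
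(\Phi^2\zeta)'&=\Phi^2\big(\dv_\gamma\sigma-\tfrac12 d\theta\big),\label{tor}\\
(\Phi^2\thb)'&=\Phi^2\big(-\mathrm{Sc}(\gamma)-2\dv_\gamma\zeta+2|\zeta|_\gamma^2\big),\label{inc}
\end{align}
where $\mathrm{Sc}$ denotes scalar curvature. Besides the standard theory of the Cauchy problem, we use four results.

(A) {\it Characteristic initial value problem} \cite{Luk}. Prescribe smooth metrics $\gamma$ obeying Eq.~(\ref{ray}) on two null hypersurfaces of finite length issuing from a sphere, and prescribe $\zeta$ on that sphere. Then there is a unique smooth vacuum solution in a future slab along the whole length of either hypersurface. For a $C^\infty$-bounded family of data with $\gamma$ uniformly positive, the width of the slab and the bounds on each derivative of the solution are uniform. By compactness and uniqueness, the solution depends continuously on the data in $C^\infty$.

(B) {\it Gluing to Kerr} \cite{CS,LiYu}. Fix a compact annulus in the region $r>2m$ of a static Schwarzschild slice. Smooth vacuum data sufficiently close to the Schwarzschild data there can be changed, away from the inner boundary, into smooth vacuum data that agree with a Boyer-Lindquist slice of Kerr near the outer boundary. As the given data tend to Schwarzschild in $C^\infty$, so do the Kerr parameters, and so do the new data in any preassigned $C^k$ norm.

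(C) {\it Conformal Cauchy stability} \cite{Friedrich}. The conformal vacuum equations reduce to a symmetric hyperbolic system that is regular at $\scri^+$. Cauchy stability for smooth hyperboloidal data therefore holds on compact subsets of the conformally completed domain of dependence.

(D) {\it Kerr stability} \cite{KS,Hintz}. Vacuum data sufficiently close to those of a horizon-penetrating Schwarzschild slice develop a complete $\scri^+$ and an exterior that settles down to Kerr. Closeness is measured in a weighted norm with finitely many derivatives, in which a slowly rotating Kerr end of the same mass is close to the Schwarzschild end.

\subsection{The core}

Choose a Heegaard splitting of $N$ \cite{Hempel}. This gives a handlebody $X_0\subset N$ and disjoint disks outside it, attached along curves in $\partial X_0$, such that the complement of $X_0$ and the disks is an open ball $B$.

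A handlebody is determined by its genus and orientability. We may therefore realize $X_0$ as a unit ball with thin handles in the flat manifold $\mathbb{E}$ obtained from $\mathbb{R}^3$ by dividing by a long glide reflection. The handles can be attached so that $\partial X_0$ has positive mean curvature \cite{LM}. Let $o$ be the center of the unit ball. Take distinct points $y_0,\dots,y_n$ in a small disk $O$ where $\partial X_0$ coincides with the unit sphere. After an isotopy, the attaching curves miss $O$.

We next move the disks so as to encode the $\alpha_i$. The map $\pi_1(\partial X_0)\to\pi_1(N)$ is onto. Hence there is an isotopy of $\partial X_0$ that fixes $y_0$ and drags each other $y_i$ around a loop representing $\alpha_i^{-1}$. Extend it to an isotopy of $N$ preserving $X_0$, and replace the disks and $B$ by their final images. The image of an arc in $O$ from $y_i$ to $y_0$ misses the new attaching curves. It is homotopic to the reversed track of $y_i$ followed by the original arc. Consequently,
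\begin{equation}
(\text{radius from $o$ to $y_i$})\,(\text{path through $B$ to $y_0$})\,(\text{radius from $y_0$ to $o$})\simeq\alpha_i .\label{loops}
\end{equation}

Now raise a low ridge along each attaching curve. Let $\xi$ be a coordinate on $\partial X_0$ transverse to the curve and vanishing on it. Let $h\ge0$ be smooth with small support and $h'(0)<0$, and push $\partial X_0$ outward by a small multiple of $h(|\xi|)$. Near $\xi=0$ we have $h(|\xi|)=\min\{h(\xi),h(-\xi)\}$. The resulting domain $X$ is therefore, near a ridge, the intersection of two smooth domains whose boundaries cross transversally and have positive mean curvature. The $y_i$ are still nearest points of $\partial X$ to $o$.

Let $\rho$ be the distance to $\partial X$ in $X$. Near a ridge, $\rho=\min(\rho_+,\rho_-)$, where $\rho_\pm$ are the signed distances to the two smooth boundaries. Extend $\rho$ slightly beyond $X$ by this formula near the ridges, and as the signed distance elsewhere. In the flat spacetime $\mathbb{R}\times\mathbb{E}$ set
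\begin{equation}
u=t+\rho,\qquad u_\pm=t+\rho_\pm,\qquad \mathcal{H}_0=\{u=0\}\cap(\mathbb{R}\times X).
\end{equation}
The function $u$ is Lipschitz and nondecreasing along future causal curves. From every point over $X$ there is a future null geodesic on which $u$ is constant, namely the one that heads for a nearest point of $\partial X$. Where these geodesics cross $\partial X$, their expansion is the mean curvature and so is positive. We shall need no information about the cut locus inside $X$.

Near a ridge, the two null hypersurfaces $u_\pm=0$ intersect in a spacelike annulus. The ridge is its circle $t=0$, and $t$ is a coordinate across it. Both future null expansions of the annulus are positive. We claim that a short collar $t\ge0$ of this annulus can be capped off to a spacelike disk $D$, still with both expansions positive, in a vacuum spacetime that agrees with the flat one near $\partial D$.

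To see this we use R\'acz's hyperbolic form of the constraints \cite{Racz}. On a spacelike hypersurface through the annulus, write the metric and the extrinsic curvature as
\begin{equation}
dz^2+\gamma_z,\qquad K=\kappa\,dz^2+2\,j\,dz+\hat K+\tfrac12P\gamma_z ,
\end{equation}
where the annulus is $z=0$, $j$ is a tangential one-form, and $\hat K$ is tangential and trace-free. The null expansions are $P\pm H$, where $H$ is the mean curvature of $z=0$. Thus $P>|H|$. Bending the hypersurface to the past by a multiple of $z^2$ makes $\kappa<0$ and does not affect $P$ or $H$ at $z=0$. The Hamiltonian constraint reads
\begin{equation}
2\kappa P=2|j|^2+|\hat K|^2-\tfrac12P^2-\mathrm{Sc}(dz^2+\gamma_z).\label{ham}
\end{equation}

Extend $\gamma_z$ and $\hat K$ over an abstract disk $D$. Extend $j$ and $P$ over $D$ at $z=0$, keeping $P>|H|$, and define $\kappa$ there by Eq.~(\ref{ham}). Multiplying $\gamma_z$ by $1-\varphi z^2$, with $\varphi\ge0$ a function on $D$, preserves $H$ and raises the scalar curvature at $z=0$ by $4\varphi$. We can therefore arrange $\kappa<0$ on all of $D$, with $\varphi=0$ near $\partial D$.

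Put $\omega=\kappa+P/2$. As $\kappa\neq0$, Eq.~(\ref{ham}) determines $P$ locally as a smooth function of $\omega$, $j$, and position. Up to terms containing no derivatives of the unknowns, the momentum constraints are $\partial_zP=\dv j$ and $\partial_zj=d\omega$. They become
\begin{equation}
-\frac{P}{\kappa}\,\partial_z\omega+\frac{2}{\kappa}\,j\cdot\nabla\omega-\dv j=\cdots,\qquad \partial_zj-\nabla\omega=\cdots .
\end{equation}
Since $-P/\kappa>0$, this system is symmetric hyperbolic in $z$. It has a smooth solution for small $|z|$, which by finite propagation speed agrees with the flat data near $\partial D$. A local Cauchy development of these data proves the claim.

Glue a thin neighborhood of each such disk to a neighborhood of $\mathcal{H}_0$ along the common flat part. We call the resulting vacuum spacetime the {\it core}. Continue $u_\pm$ along each disk as optical functions vanishing on its two normal null hypersurfaces, and keep $u=\min(u_+,u_-)$.

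The core, shrunk if necessary, has a temporal function $\tau$. Indeed, extend $t$ smoothly from the flat part, and along each disk add $C\chi\,(u_++u_-)$. Here $\chi\geq 0$ vanishes near $\partial D$ and equals $1$ from within the flat collar onward. On $D$ the added differential is $C\chi\,d(u_++u_-)$, so the total is timelike for large $C$.

Just outside $\mathcal{H}_0$ and the disks, $\{u=0\}$ is a smooth null hypersurface with $\theta>0$. Its generators are labeled by $\partial X$, cut along the ridges, together with two copies of each disk. This is a sphere, because $B$ is a ball. Choose a smooth cross section $S_0$, and let $\mathcal{H}$ be the compact part of $\{u=0\}$ that it bounds. Project along a timelike vector field that equals $\partial_t$ near $\mathcal{H}_0$. This identifies $\mathcal{H}$ with a regular neighborhood of $X$ and the disks, that is, with $N$ minus an open ball.

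Let $\underline{C}$ be the ingoing null hypersurface through $S_0$. The core has the following property.

\medskip
\noindent$(*)$ {\it From every point sufficiently near $\mathcal{H}$ and inside $\underline{C}$, a future null geodesic on which $u$ is constant leads to $\underline{C}$.}
\medskip

Over $X$ we found this geodesic above. Near a ridge or a disk, follow the generator belonging to the smaller of $u_\pm$; the other function increases along it, so it remains the smaller. Afterwards the geodesic is a generator of a smooth level set of $u$ close to $\mathcal{H}$, and so crosses $\underline{C}$.

\subsection{Continuation of the horizon}

Near $S_0$ put $L=-2\nabla u=\partial_s$, with $s=0$ on $\underline{C}$. We shall continue the data on $u=0$ until the cuts are nearly round and torsion-free, with $\theta=0$ and $\thb>0$. The last condition will put the core inside a white hole.

First switch off the shear. Replace $\hat\gamma(s)$ by $\hat\gamma(\tilde s(s))$, where $0\le\tilde s'\le1$, $\tilde s=s$ for $s\le s_1/2$, and $\tilde s$ is constant for $s\ge s_1$. Solve Eq.~(\ref{ray}) for $\Phi$. The bound on $W$ does not increase, so $\Phi'(s_1)>0$ if $s_1$ is small. By uniformization, after multiplying $\Phi$ by a function on the sphere, we have $\hat\gamma(s_1)=\Omega$. Multiplying $u$ by a constant, we may assume $\Phi'(s_1)>1$.

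Next consider a model in which $\hat\gamma=\Omega$ for $s\ge s_1$ and Eq.~(\ref{ray}) is relaxed to $\Phi''\le0$, as though null dust were crossing the horizon. Equations (\ref{tor}) and (\ref{inc}) become
\begin{equation}
(\Phi^2\zeta)'=-\Phi^2\,d(\Phi'/\Phi),\qquad
\tfrac12(\Phi^2\thb)'=-1+\Delta\log\Phi-\dv\zeta+|\zeta|^2,\label{model}
\end{equation}
with all operators and norms now those of $\Omega$.

\medskip
\noindent{\bf Lemma.} {\it Given $k$ and $\epsilon>0$, the function $\Phi$ has a positive $C^1$ continuation to some $[s_1,s_*]\times S^2$ with the following properties. It consists of three smooth pieces, on each of which either $\Phi''<0$ or $\Phi''\equiv0$. At $s_*$, $\Phi$ is constant, $\Phi'=0$, and the solution of Eq.~(\ref{model}) has $\|\zeta\|_{C^k}<\epsilon$ and $\thb>0$.}
\medskip

{\it Proof.} The first piece makes $\Phi$ independent of the point $y\in S^2$. Fix $1<c<\min\Phi'(s_1)$. On $s=s_1+\ell x$, $0\le x\le1$, put
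\[
\Phi'=1+\big(\Phi'(s_1)-1\big)\frac{1-x}{1+\varrho(y)x}.
\]
The fraction has negative $x$-derivative, and its mean decreases from $1$ to $0$ as $\varrho$ runs over $(-1,\infty)$. For large $\ell$ there is thus a smooth $\varrho(y)$ for which this piece ends with $\Phi=c\ell$ and $\Phi'=1$.

On the second piece keep $\Phi'=1$ until $\Phi$ reaches a large value $R$. Here $\Phi^2\zeta$ is constant, and the piece ends with $\Phi^2\thb=-2R+O(1)$.

On the third piece let $s=s_*-R+Rx$, $0\le x\le1$, and put
\begin{equation}
\Phi=R\,A(x)\Big(1+\sum_{i=0}^{6}\beta_i(x)f_i(y)\Big),\qquad A=1+x-\tfrac12x^2 .
\end{equation}
The $\beta_i$ are nonzero smooth functions, supported in disjoint subintervals of $(0,1)$, with $\int A\dot A\beta_i\,dx=0$; a dot denotes $d/dx$. If the $f_i$ are small in the supremum norm, then $\Phi>0$ and $\Phi''<0$. The piece ends with $\Phi=3R/2$ and $\Phi'=0$.

The first of Eqs.~(\ref{model}) integrates exactly to
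\begin{equation}
R^{-2}\Phi^2\zeta=\zeta|_{x=0}+\sum_i c_i\,df_i,\qquad c_i(x)=-\int_0^xA^2\dot\beta_i\,dx .
\end{equation}
By the moment condition on $\beta_i$, the function $c_i$ is supported in the same subinterval as $\beta_i$. Hence $\zeta(s_*)=O(R^{-2})$ in $C^k$. The second of Eqs.~(\ref{model}) then gives
\begin{equation}
\frac{\Phi^2\thb}{2R}\bigg|_{s_*}=-2+\Delta\sum_iP_i(f_i)+\sum_iQ_i(f_i)\,|df_i|^2+O(R^{-1}),\label{gain}
\end{equation}
where
\[
P_i(f)=\int_0^1\Big[\log(1+\beta_if)-\frac{c_if}{A^2(1+\beta_if)}\Big]dx,\qquad
Q_i(f)=\int_0^1\frac{c_i^2\,dx}{A^4(1+\beta_if)^4}>0 .
\]

We use $f_0$ to cancel the Laplacian. With $\dot G=A^{-2}$, two integrations by parts give
\[
\frac{dP_0}{df}(0)=2\int_0^1(1+GA\dot A)\,\beta_0\,dx .
\]
The ratio $(1+GA\dot A)/(A\dot A)$ has derivative $-\ddot A/(A\dot A^2)>0$. So $\beta_0$ can be chosen to satisfy its moment condition with this integral nonzero, and $P_0$ is then invertible near $0$.

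For $f_1,\dots,f_6$ take $a\cos\mu y^l$ and $a\sin\mu y^l$, where $y^1,y^2,y^3$ are the Cartesian coordinates on the unit sphere. Fix $a>0$ small, and define $f_0=O(a)$ by $\sum_{i=0}^6P_i(f_i)=0$. The required smallness of $a$, and a positive lower bound for the $Q_i(f_i)$, do not depend on $\mu$. Since $\sum_{i=1}^6|df_i|^2=2a^2\mu^2$, the right side of Eq.~(\ref{gain}) is positive if first $\mu$ and then $R$ is taken large. \hfill$\square$
\medskip

Rescale all lengths, together with $u$ and $s$, so that the model has $\Phi(s_*)=1$. We now replace the dust by gravitational waves. Let $w=(-\Phi''/\Phi)^{1/2}$ in the model; it is smooth on each piece. Choose finitely many smooth trace-free symmetric endomorphisms $T_1,T_2,\dots$ of $TS^2$ with no common zero, normalized so that $\sum_l\tr T_l^2=16$. For $s\geq s_1$ set
\begin{equation}
\hat\gamma=\Omega\,e^{Z},\qquad Z=\nu\,\chi_\lambda(s)\,w\sum_l\frac{\sin l\lambda s}{l\lambda}\,T_l .\label{waves}
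\end{equation}
Here $\nu$ is a parameter near $1$. The cutoff $0\le\chi_\lambda\le1$ vanishes near the ends of the three pieces and beyond $s_*$. It tends to $1$ inside the pieces as $\lambda\to\infty$, and obeys $|\chi_\lambda'|\le\lambda^{1/2}$. Determine $\Phi$, $\zeta$, and $\thb$ from the vacuum equations (\ref{ray})--(\ref{inc}).

As $\lambda\to\infty$, we have $\hat\gamma\to\Omega$ uniformly. The quantities $\sigma$ and $W$ stay bounded and converge weakly in $s$ to $0$ and $\nu^2w^2$. The same is true of all their derivatives in $y$ and $\nu$. The integral form of Eq.~(\ref{ray}) shows that $\Phi$ and $\Phi'$ converge uniformly, with all such derivatives, to the solution of $\Phi''=-\nu^2w^2\Phi$ and its $s$-derivative. At $\nu=1$ this solution is the model, and the Wronskian identity gives
\[
\Phi'(s_*)=0,\qquad \partial_\nu\Phi'(s_*)=-2\int_{s_1}^{s_*}w^2\Phi^2\,ds<0 .
\]
Equation (\ref{ray}) contains no angular derivatives. So, for large $\lambda$, the implicit function theorem provides a smooth function $\nu(y)$ for which $\Phi'(s_*)=0$ exactly, and $\nu\to1$ in $C^\infty$.

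With this choice, the right side of Eq.~(\ref{tor}) is affine in $\sigma$ and its angular derivatives, with uniformly convergent coefficients. Thus $\zeta$ converges to its model value, uniformly with all angular derivatives. By Eq.~(\ref{inc}), so does $\thb$. Fix $\lambda$ so large that
\begin{equation}
\|\Phi-1\|_{C^k}<\epsilon,\qquad\|\zeta\|_{C^k}<\epsilon,\qquad\thb>0\qquad\text{at }s=s_* .\label{end}
\end{equation}

We shall need a spacetime on both sides of $u=0$, so we actually pose the data on $u=-\delta$, for small $\delta>0$. There we take for $\hat\gamma$ the value induced by the core when $s\le s_1/4$, the form just constructed when $s\ge s_1/2$, and an interpolation in between. By the same implicit function theorem, we adjust $\nu(y)$ so that
\begin{equation}
\Phi'(s_*)=\delta .\label{slope}
\end{equation}
On $0\le s\le s_*+1$ these data converge smoothly, as $\delta\to0$, to those constructed on $u=0$.

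Apply (A) to these data and to the data of the core on $\underline{C}$. The solution exists on a slab whose width is independent of $\delta$. It agrees with the core near $\underline{C}$, and we use it in place of the part of the core outside $\underline{C}$. The function $u$ continues as a smooth optical function on a slab of uniform width. Let $v$ be the ingoing optical function that equals $s$ on $u=-\delta$. For small $\delta$ we now have a vacuum spacetime containing the whole region $|u|\le\delta$ out to $v=s_*+1$.

\subsection{The asymptotic region and the Cauchy surface}

We have no control over the size of the $u$-derivatives of the metric at $v=s_*$, except that they are bounded independently of $\delta$. A boost makes them negligible. For $v\ge s_*$ introduce
\begin{equation}
U=u/\delta,\qquad \tilde v=\delta\,(v-s_*),\qquad V=\tilde v\,e^{1+\tilde v},
\end{equation}
and use $U=u/\delta$ in the rest of the spacetime as well. Consider the characteristic problem based at the sphere $U=-1$, $V=0$, with null normals $L/\delta$ and $\delta\Lb$.

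On $U=-1$ continue the data without shear. By Eq.~(\ref{slope}), $\gamma=(\Phi(s_*)+\tilde v)^2\Omega$ there. On $V=0$, $|U|\le1$, use the data of the slab. Each $U$-derivative carries a factor $\delta$. Hence, as $\delta\to0$, these metrics tend in $C^\infty$ to $\Phi(s_*)^2\Omega$, and $U$ tends to an affine parameter. The torsion is unaffected by a constant boost.

Now take a sequence of the above constructions with $k\to\infty$ and $\epsilon\to0$, choosing $\delta$ sufficiently small in each. By Eq.~(\ref{end}), the boosted data converge in $C^\infty$ to
\[
\gamma=(1+\tilde v)^2\Omega\ \text{ on }U=-1,\qquad\gamma=\Omega\ \text{ on }V=0,\qquad\zeta=0 .
\]
These are exactly the data of the Kruskal metric of mass $1/2$,
\begin{equation}
-4r^{-1}e^{-r}\,dU\,dV+r^2\Omega,\qquad UV=(1-r)e^r .\label{kruskal}
\end{equation}
By (A) there is a fixed $b\in(0,1/20)$ such that the solutions exist on $|U|\le3/4$, $0\le V\le6b$, and converge there to the metric (\ref{kruskal}) in $C^\infty$. By uniqueness they agree with the slab where both are defined. From now on we work with a sufficiently late member of the sequence.

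Let $\mathcal{W}$ be the vacuum spacetime formed by the parts $|U|<3/4$ of the core, the slab, and this last region, up to $V=6b$. Continue the timelike vector field of the core as a causal field that is transverse to the level sets of $U$ and, outside the core, tangent to those of $v$. For small $\delta$, each flow line crosses $\mathcal{W}$ from $U=-3/4$ to $U=3/4$. The space of flow lines is $\mathcal{H}$ with a collar added, that is, $N$ minus a closed ball.

To find a spacelike cross section, we choose a smooth function $\psi$ on $\mathcal{W}$ such that:
\begin{itemize}
\item at each point, $\psi$ is either temporal or has differential a positive multiple of $dv$;
\item $\psi=V$ for $V\ge2b$;
\item elsewhere $b<\psi<2b$, and $\psi>V$ where $V$ is defined.
\end{itemize}
To construct it, make $\tau$ positive by adding a constant, and begin with $b+\eta\,[\chi(v)\tau+\phi(v)]$ for small $\eta>0$. Here $\chi$ falls from $1$ to $0$ in $0<v<s_1/4$. The function $\phi$ vanishes inside $\underline{C}$, has $d\phi/dv\ge|d\chi/dv|\max\tau$, and has $d\phi/dv>0$ where $\chi<1$. Then continue $\psi$ as a function of $v$.

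The Lipschitz function $U+\psi$ has timelike generalized gradient everywhere, and it is smooth outside the core. The timelike cone is open and convex. Mollifying in the core therefore gives a smooth temporal function $F$ with $|F-U-\psi|<b/2$, and with $F=U+\psi$ outside the core. The level set $F=0$ is smooth, spacelike, and acausal. It meets each flow line once, and $U<-b/2$ on it.

For $V\ge2b$ this level set is $U+V=0$, which in the Kruskal metric is a static slice. Apply (B) on the annulus $3b\le V\le4b$, and continue with the Kerr slice out to infinity. This gives smooth complete vacuum data on
\[
\Sigma\cong N\setminus\{\text{point}\}.
\]
Let $\Sigma_c$ be the part inside $V=5b$, and let $M$ be the maximal globally hyperbolic development of $\Sigma$.

Let $\mathcal{W}^+$ be the part of $\mathcal{W}$ with $F\ge0$ that lies inside $V=3b$. Along a past-directed causal curve, $U$ and $v$ do not increase and $F$ strictly decreases. Such a curve starting in $\mathcal{W}^+$ stays in a compact set for as long as $F\ge0$. If inextendible, it must therefore reach $F=0$, and it does so inside $V=3b$, where the data were not altered. Hence $\mathcal{W}^+$ is part of $M$.

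\subsection{What is seen from infinity}

Fix a smooth function $e(V)$ with negative derivative, such that $e(0)=b$ and $e(V)=-V$ for $V\ge b/4$. Let $E\subset M$ be the spacelike hypersurface that is given by $U=e(V)$ for $0\le V\le2b$ and coincides with $\Sigma$ farther out. Along our sequence, its data converge to those of a Kruskal slice that begins behind the future horizon. They are exactly Kerr beyond $V=4b$.

In the Kruskal spacetime, choose an exterior event $q$ so late that the compact shell $b/2\le V\le5b$ of $E$ lies in $I^-(q)$. Choose also a timelike curve from $q$ to $\scri^+$ in the conformal completion. Bend $E$ to the future, within the exactly Kerr part of its development, into a hyperboloidal slice. The conformal completion of Kerr depends smoothly on its parameters, so the conformal data on these slices converge to the Schwarzschild ones, up to and including the boundary. By (C), $M$ has a smooth portion of $\scri^+$, the event $q$ is visible from it, and the shell lies in $I^-(q)$. The points of $E$ beyond the shell reach $\scri^+$ through the exactly Kerr region. As $q$ is also in the future of that region, it belongs to the domain of outer communications.

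It remains to consider a point of $\Sigma$ inside $V=2b$. A future null geodesic with constant $U<-b/2$ leads outward from it. In the core this is $(*)$, and outside the core $U$ is optical. The geodesic stays in $\mathcal{W}^+$ until it meets $E$, which it does at $V=-U\in(b/2,2b)$. It thus reaches the shell, and so its starting point is in $I^-(q)$. This proves (i).

For (ii), let $p$ be the point where the world line of $o$ crosses $\Sigma$. Each $y_i$ is a nearest point of $\partial X$ to $o$. So $U$ is constant along each of the $n+1$ light rays from $p$ toward the $y_i$, and each of them reaches the shell. Continue them to $q$ by timelike curves in $D^+(E)$ to obtain $\Gamma_0,\dots,\Gamma_n$. Projected to $N$, the loop $\Gamma_i\Gamma_0^{-1}$ follows the radius from $o$ to $y_i$, runs through the ball $B$ to $y_0$, and returns along a radius. By Eq.~(\ref{loops}) it represents $\alpha_i$.

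\subsection{Completeness of null infinity}

Consider the boundary sphere $\partial E=\{U=b,\ V=0\}$. Its outgoing future expansion is negative, since this is so in the Kruskal metric. It also has $\thb>0$, by Eq.~(\ref{end}) and the smallness of $\delta$. The latter says that its outgoing past expansion is negative. Thus $\partial E$ is outer trapped in both time directions.

To apply (D) in both directions, we give $E$ an auxiliary inward extension, unrelated to the core. On $U=1/2$, extend $\hat\gamma$ from $V\ge0$ to negative $V$ with a continuous linear extension operator \cite{Seeley}, applied to its deviation from the Kruskal value, and solve Eq.~(\ref{ray}). Apply the time reverse of (A) to these data and those on $V=0$. The solution joins the given one smoothly across $V=0$, because the transverse derivatives from the two sides obey the same transport equations with the same values at $U=1/2$ (compare Ref.~\cite{CC}). Along our sequence, it converges to the Kruskal metric on a region $-b'\le V\le0$ with $b'>0$ fixed. Extend $E$ through this region to a slice $E'$, and let $M'$ be the development of $E'$.

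In the Kruskal spacetime, the domain of dependence of $E'$ contains the entire exterior, together with slices that penetrate the future horizon and slices that penetrate the past horizon. By Cauchy stability, the corresponding slices of $M'$ carry data that are arbitrarily close to Schwarzschild and are exactly Kerr outside a fixed compact set. After a rescaling that makes the Kerr mass $1/2$, result (D) applies to both. Hence $M'$ has complete $\scri^+$ and $\scri^-$.

The future of $E'\setminus E$ does not reach $\scri^+$. Otherwise an outgoing null normal of $\partial E$ would reach $\scri^+$ while remaining on the boundary of that future. It would have infinite affine length and no focal point, which is impossible for negative initial expansion \cite{HE}. In the same way, the past of $E'\setminus E$ does not reach $\scri^-$.

Both null infinities of $M'$, and its domain of outer communications, therefore belong to the maximal development of $E$ alone. That development is contained in $M$, since $E$ extends to a Cauchy surface of $M$: continue it inward through $\mathcal{W}^+$ in the way that $\Sigma$ was constructed. This proves (iii) and completes the proof of the theorem.

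\end{document}
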